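# Cubic discriminants in dimension eight: a short proof of the Hristova–Minchev theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hristova and Minchev proved that a quaternion-Kähler 8-manifold whose hyper-Kähler curvature component is everywhere a nonzero multiple of a cubic discriminant is locally homothetic to $G_2/SO(4)$ or $G_{2(2)}/SO(4)$. They also proved that these spaces carry the only non-flat integrable cubic discriminants. We deduce both theorems from one elementary lemma, whose proof compares the coefficients of three cubic and six quintic monomials. We also give a short proof of their algebraic characterization of cubic discriminants.

## 1. Introduction

### Definitions

Let $W$ be the space of complex binary cubics $au^3+3bu^2v+3cuv^2+dv^3$, with coordinates $a,b,c,d$. The group $SL_2(\mathbb C)$ preserves the symplectic form and the discriminant
$$
\omega=a\wedge d-3\,b\wedge c,\qquad D=a^2d^2-6abcd-3b^2c^2+4ac^3+4b^3d .
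$$
Its subgroup $SU(2)$ also preserves the quaternionic structure $j(a,b,c,d)=(-\bar d,\bar c,-\bar b,\bar a)$. The stabilizer of $(\omega,j)$ is $Sp(2)$.

Let $H=\mathbb C^2$ be the standard $Sp(1)$-module, with symplectic form $\varepsilon$. Then $(W\otimes H,\omega\otimes\varepsilon)$ is the complexification of a Euclidean space $V=\mathbb R^8$. On $V$ act the groups
$$
SO(4)_{ir}=SU(2)Sp(1)\ \subset\ Sp(2)Sp(1).
$$

Identify a quartic $S$ on $W$ with its symmetric 4-linear form, and put
$$
K_S(w_1\otimes h_1,\dots,w_4\otimes h_4)=S(w_1,w_2,w_3,w_4)\,\varepsilon(h_1,h_2)\,\varepsilon(h_3,h_4). \tag{1}
$$
The real tensors of this form are the curvature tensors of hyper-Kähler type [S2, Prop. 9.3]. The factor $Sp(1)$ fixes all of them.

Let $\mathcal C$ be the $Sp(2)$-orbit of $\hat K=K_{-9D}$. This is the orbit of [HM, Def. 3.3], where the coordinates $(x^1,x^2,x^3,x^4)=(a,\sqrt3\,b,d,-\sqrt3\,c)$ are used.

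An *almost quaternion-Hermitian* 8-manifold $(M,g,\mathcal Q)$ is one with an $Sp(2)Sp(1)$-structure. It is *quaternion-Kähler* if the Levi-Civita connection $\nabla$ preserves this structure. In that case $R'$ denotes the hyper-Kähler component of its curvature $R$; see (F1) below.

A *cubic discriminant* on $(M,g,\mathcal Q)$ is a smooth tensor field $K$ that takes values in $\mathcal C$ in the $Sp(2)Sp(1)$-frames. Such a frame is *adapted* if $K=\hat K$ in it. The field $K$ is *integrable* if $\nabla$ preserves both $\mathcal Q$ and $K$.

### The theorems

Manifolds are connected. They need not be complete.

**Theorem A** ([HM, Thm. 6.1]). *If $K$ is an integrable cubic discriminant, then after a constant rescaling $(M,g,\mathcal Q,K)$ is locally isomorphic to flat $\mathbb R^8$, to $G_2/SO(4)$, or to $G_{2(2)}/SO(4)$, with its invariant structure. Conversely, these three structures are integrable.*

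**Theorem B** ([HM, Thm. 7.1]). *Let $M$ be a quaternion-Kähler 8-manifold, and suppose that $fR'$ is a cubic discriminant for some function $f$. Then $f$ is constant and $\mathrm{Scal}\ne0$. Up to rescaling, $M$ is locally isometric to $G_2/SO(4)$ if $\mathrm{Scal}>0$, and to $G_{2(2)}/SO(4)$ if $\mathrm{Scal}<0$.*

### Previous proofs

In [HM], Theorem A is proved with structure equations, and the final linear system is solved by computer algebra. Theorem A also follows from Berger's holonomy theorem [Be, O] together with Cartan's classification of symmetric spaces. The relevant spaces of curvature tensors are tabulated in [CS].

The only earlier proof of Theorem B that I know is the one in [HM]. It first characterizes $\mathcal C$ by quadratic equations and derives a list of tensor identities. It then applies these to successive contractions of the second Bianchi identity.

Tricerri and Vanhecke [TV] showed that a manifold with the curvature tensor of a fixed irreducible symmetric space is locally symmetric. To apply this to Theorem B, one must already know that $f$ is constant and that $f\cdot\mathrm{Scal}$ has the right value. On the algebraic side, Ye [Y] characterizes the curvature quartics of Wolf spaces through Legendrian varieties.

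None of these results is used below.

### What is new

The statements are due to Hristova and Minchev. The contribution here is the proof, and chiefly part (b) of the Lemma in §2: *no nonzero quintic has all its partial derivatives tangent at $D$ to the cone over the symplectic orbit of $D$.*

This gives $\nabla R=0$ in Theorem B in one step, with no separate argument for the derivative of $f$. Part (a) of the Lemma replaces the computer calculation in Theorem A. Neither proof needs the equations of $\mathcal C$ or any contraction identity. Those equations, which form the remaining theorem of [HM], are proved separately in §5.

The other ideas are classical. Treating the Bianchi identities as linear algebra is Berger's method. The description of $\nabla R$ by quintics is standard and also appears in [HM, §7]. Part (a) of the Lemma is the known vanishing of the first prolongation of $\mathfrak{sl}_2$ on binary cubics (cf. [Br]). We prove both of these facts.

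### Background used

Besides elementary representation theory and Riemannian geometry, we use three standard facts.

**(F1)** ([A]; [S1, Thm. 3.1]; [S2, Ch. 9].) Every algebraic curvature tensor on $V$ with values in $\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)$ is Einstein and has the form
$$R=R'+sR_0,\qquad R'=K_S.$$
Here $R_0$ is the $Sp(2)Sp(1)$-invariant curvature tensor of $\mathbb HP^2$, and $s=\mathrm{Scal}(R)/\mathrm{Scal}(R_0)$. Hence on a quaternion-Kähler 8-manifold $\mathrm{Scal}$ is constant and $\nabla R=\nabla R'$.

**(F2)** ([W].) The compact symmetric space $G_2/SO(4)$ has isotropy representation $SO(4)_{ir}$ on $V$. This is visible in the root diagram: removing two orthogonal pairs of opposite roots leaves a $4\times2$ rectangle. Its curvature tensor $R_+$ therefore has values in $\mathfrak{so}(4)_{ir}$, and it has positive scalar curvature. The dual space $G_{2(2)}/SO(4)$ has the same isotropy representation and curvature $-R_+$.

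**(F3)** (Cartan; [KN, Ch. VI, §7].) For two Riemannian manifolds with parallel curvature, any linear isometry of tangent spaces that matches the curvature tensors is the differential of a local isometry.

## 2. The lemma

Identify $\mathfrak{sp}(W)$ with the quadrics on $W$ by $A\mapsto\omega(Aw,w)$. Up to a fixed nonzero factor, a quadric $q$ then acts on polynomials by the Poisson bracket
$$
\{q,F\}=3(q_aF_d-q_dF_a)-(q_bF_c-q_cF_b),
$$
where subscripts denote partial derivatives. Direct differentiation gives
$$
\begin{aligned}
\{ad,D\}=\{bc,D\}&=12\,(b^3d-ac^3),\\
\{ab,D\}=3bD_d-aD_c&=12\,(a^2bd-a^2c^2-ab^2c+b^4).
\end{aligned}\tag{2}
$$

By the Clebsch–Gordan formula, $\mathfrak{sp}(W)$ is the sum of two irreducible $SL_2$-modules, of dimensions 3 and 7. The first is $\mathfrak{sl}_2$. As a space of quadrics it is spanned by the coefficients of the Hessian of the cubic:
$$
\mathfrak q=\langle\, ac-b^2,\ ad-bc,\ bd-c^2\,\rangle .
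$$
The annihilator of $D$ in $\mathfrak{sp}(W)$ is a submodule that contains $\mathfrak{sl}_2$, and it is proper by (2). So it equals $\mathfrak{sl}_2$, and
$$
\text{the annihilator of }\hat K\text{ in }\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)\text{ is }\mathfrak{so}(4)_{ir}. \tag{3}
$$

Finally, put $N=\mathbb CD+\mathfrak{sp}(W)\cdot D$.

**Lemma.**

(a) *A cubic form on $W$ whose partial derivatives all lie in $\mathfrak q$ is zero.*

(b) *A quintic form on $W$ whose partial derivatives all lie in $N$ is zero.*

*Proof.* The coordinates $a,b,c,d$ have $\mathfrak{sl}_2$-weights $3,1,-1,-3$. Since $\mathfrak q$ and $N$ are $SL_2$-modules, so is the space of forms in (a), and so is the space in (b). Their weights are odd, because the degrees are odd. A nonzero finite-dimensional module with odd weights contains a nonzero vector of weight 1. It therefore suffices to consider a form $X$ of weight 1. Then $X_b,X_c,X_d$ have weights $0,2,4$.

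(a) Here $X=\alpha\,abd+\beta\,ac^2+\gamma\,b^2c$. The condition $X_d=\alpha\,ab\in\mathfrak q$ gives $\alpha=0$. Then $X_b=2\gamma\,bc\in\mathfrak q$ gives $\gamma=0$, and $X_c=2\beta\,ac\in\mathfrak q$ gives $\beta=0$.

(b) The Poisson bracket adds weights. The quadratic monomials of weight 0 are $ad$ and $bc$, and the only one of weight 4 is $ab$. By (2), the corresponding weight spaces of $N$ are
$$
N_0=\langle\, D,\ b^3d-ac^3\,\rangle,\qquad N_4=\langle\, a^2bd-a^2c^2-ab^2c+b^4\,\rangle .
$$
The only quintic monomials of weight 1 that do not involve $d$ are $abc^3$ and $b^3c^2$. So integrating the condition $X_d\in N_4$ gives
$$
X=\alpha\left(\tfrac12a^2bd^2-a^2c^2d-ab^2cd+b^4d\right)+\beta\,abc^3+\gamma\,b^3c^2 .
$$
Hence
$$
X_b=\tfrac12\alpha\,a^2d^2-2\alpha\,abcd+3\gamma\,b^2c^2+\beta\,ac^3+4\alpha\,b^3d .
$$
This must equal $\lambda D+\mu(b^3d-ac^3)$ for some $\lambda,\mu$. The first three coefficients give
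$$(\tfrac12\alpha,\,-2\alpha,\,3\gamma)=\lambda\,(1,-6,-3),$$
so $\alpha=\lambda=\gamma=0$. The last two then give $\mu=0$ and $\beta=0$. ∎

## 3. Proof of Theorem A

We first show that *every algebraic curvature tensor $R$ with values in $\mathfrak{so}(4)_{ir}$ is a multiple of $R_+$.*

After subtracting a multiple of $R_+$, we may assume $\mathrm{Scal}(R)=0$. Then $R=K_S$ by (F1). Choose $h,h'$ with $\varepsilon(h,h')=1$. By (1), the endomorphism $R(w_1\otimes h,w_2\otimes h')$ is the element of $\mathfrak{sp}(W)$ with quadric $w\mapsto S(w_1,w_2,w,w)$. By hypothesis this quadric lies in $\mathfrak q$. Thus all second partial derivatives of $S$ lie in $\mathfrak q$. By Lemma (a), all first partial derivatives of $S$ vanish, so $R=0$. This proves the claim.

Now let $K$ be integrable. The curvature endomorphisms annihilate the parallel tensor $K$, so by (3) they lie in $\mathfrak{so}(4)_{ir}$. In every adapted frame, therefore,
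$$
R=tR_+,\qquad t=\mathrm{Scal}(g)/\mathrm{Scal}(R_+).
$$
By (F1), $t$ is constant. Parallel transport preserves adapted frames, so $\nabla R=0$.

Rescale so that $t$ is $0$, $1$ or $-1$. By (F3), an adapted frame at any point determines a local isometry to $\mathbb R^8$, $G_2/SO(4)$ or $G_{2(2)}/SO(4)$, respectively.

On each of these three symmetric spaces, the $SO(4)_{ir}$-invariant tensor $\hat K$ and the quaternionic structure of $V$ extend to invariant, hence parallel, structures. This proves the converse. It also shows that the local isometry preserves $\mathcal Q$ and $K$, since the structures on both sides are parallel and correspond at one point. ∎

## 4. Proof of Theorem B

Put $K=fR'$. Since $K$ is smooth and nowhere zero, $R'$ is nowhere zero, and $f=\langle K,R'\rangle/|R'|^2$ is smooth and nowhere zero. Fix a point $p$ and an adapted frame at $p$.

In a parallel frame along a curve through $p$, the field $K$ traces a curve in the orbit $\mathcal C$. Hence $\nabla_xK\in\mathfrak{sp}(2)\cdot\hat K$ for all $x\in T_pM$. By (F1),
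$$
\nabla_xR=(\nabla_xf^{-1})\,\hat K+f^{-1}\nabla_xK=K_{S_x}\qquad\text{with } S_x\in N .
$$
Extend the map $x\mapsto S_x\in N$ complex-linearly to $W\otimes H$.

Fix a nonzero $h\in H$, and choose $h'$ with $\varepsilon(h,h')=1$. Apply the second Bianchi identity to $w_0\otimes h$, $w_1\otimes h$, $w_2\otimes h'$, with $w_3\otimes h$ and $w_4\otimes h'$ in the last two slots. By (1), one of the three terms contains the factor $\varepsilon(h,h)=0$. The other two give
$$
S_{w_0\otimes h}(w_1,w_2,w_3,w_4)=S_{w_1\otimes h}(w_0,w_2,w_3,w_4).
$$
So the left side is symmetric in all five vectors. It is the polarization of a quintic $X$ whose directional derivatives are $\partial_wX=5S_{w\otimes h}\in N$. By Lemma (b), $X=0$. Since $h$ and $p$ were arbitrary, $\nabla R'=\nabla R=0$.

Now $|R'|$ and $|K|$ are constant, so the continuous function $f$ is constant. Thus $K$ is parallel, and Theorem A applies. The flat case is excluded because $R'\neq0$. By (F2), the other two cases have positive and negative scalar curvature, respectively. ∎

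## 5. Complement: the equations of the orbit

This section is not needed for Theorems A and B. For a real tensor $K=K_S$, define an endomorphism $T$ of $\mathfrak{sp}(2)$ by
$$
g(T(A)\xi,\eta)=\tfrac12\sum_iK(\xi,\eta,e_i,Ae_i),
$$
where $(e_i)$ is an orthonormal basis of $V$.

**Theorem C** ([HM, Thm. 3.4]). *The tensor $K$ lies in $\mathcal C$ if and only if $(2T-7)(2T+3)=0$ and*
$$
[TA,TB]-T[TA,B]=\tfrac32\big(T[A,B]-[A,TB]\big)\qquad\text{for all }A,B\in\mathfrak{sp}(2).
$$

*Proof.* Identify $S^2W$ with $\mathfrak{sp}(W)$ by $xy\mapsto\frac12\big(\omega(x,\cdot)y+\omega(y,\cdot)x\big)$. Put $\langle A,B\rangle=-\operatorname{tr}_W AB$, which is positive definite on $\mathfrak{sp}(2)$. In bases of $W$ with $\omega(w_\alpha,w^\beta)=\delta_\alpha^\beta$, the definition of $T$ reads $\omega(T(A)z,w)=\sum_\alpha S(z,w,w_\alpha,Aw^\alpha)$. Therefore
$$
\langle A,xy\rangle=\omega(Ax,y),\qquad \langle T(xy),zw\rangle=S(x,y,z,w). \tag{4}
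$$
So $T$ is symmetric and determines $S$. Its trace is a contraction of the symmetric tensor $S$ with the skew form $\omega$, and hence vanishes.

As in [HM], put $P=\frac15(T+\frac32)$. Then $\operatorname{tr}P=3$, and the two equations become
$$P^2=P,\qquad [PA,PB]=P[PA,B].$$
A subalgebra preserves its orthogonal complement under the adjoint action. So these equations say exactly that $P$ is the orthogonal projection onto a 3-dimensional subalgebra.

Suppose $K\in\mathcal C$. By equivariance we may take $S=-9D$. By Schur's lemma, $T$ is scalar on each of the two summands of $\mathfrak{sp}(W)$. Take $x=u^3$ and $y=v^3$. Then $x^2$ has weight $\pm6$, so it lies in the 7-dimensional summand. By (4),
$$\langle x^2,y^2\rangle=1,\qquad \langle Tx^2,y^2\rangle=S(x,x,y,y)=-\tfrac96 .$$
So $P=0$ on that summand, and $\operatorname{tr}P=3$ forces $P=1$ on $\mathfrak{sl}_2$. The equations therefore hold.

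Conversely, let $P$ be the orthogonal projection onto a 3-dimensional subalgebra $\mathfrak k$. Since $\mathfrak{sp}(2)$ is compact of rank 2, we have $\mathfrak k\cong\mathfrak{su}(2)$.

Suppose that $W$ is an orthogonal sum of two $\mathfrak k$-invariant quaternionic lines $W_1,W_2$. Take $x,z\in W_1$ and $y,w\in W_2$. By (4), $xy\perp\mathfrak k$, so $T(xy)=-\frac32xy$ and
$$
S(x,y,z,w)=-\tfrac34\,\omega(x,z)\,\omega(y,w).
$$
The left side is symmetric in $x,z$. The right side is skew in $x,z$ and not identically zero. This is a contradiction.

So $\mathfrak k$ acts irreducibly on $W\cong\mathbb H^2$. The only irreducible quaternionic representation of $\mathfrak{su}(2)$ of this dimension is $S^3\mathbb C^2$. Hence $\mathfrak k$ is $Sp(2)$-conjugate to the $\mathfrak{su}(2)$ of §1. After this conjugation, $K$ and $\hat K$ have the same $P$, and so they are equal. ∎

## References

[A] D. V. Alekseevskii, *Riemannian spaces with exceptional holonomy groups*, Funct. Anal. Appl. **2** (1968), 97–105.

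[Be] M. Berger, *Sur les groupes d'holonomie homogène des variétés à connexion affine et des variétés riemanniennes*, Bull. Soc. Math. France **83** (1955), 279–330.

[Br] R. L. Bryant, *Two exotic holonomies in dimension four, path geometries, and twistor theory*, Proc. Sympos. Pure Math. **53** (1991), 33–88.

[CS] R. Cleyton and A. Swann, *Einstein metrics via intrinsic or parallel torsion*, Math. Z. **247** (2004), 513–528.

[HM] E. Hristova and I. Minchev, *A geometry of cubic discriminants in 8 dimensions*, arXiv:2508.12014 (2025).

[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.

[O] C. Olmos, *A geometric proof of the Berger holonomy theorem*, Ann. of Math. **161** (2005), 579–588.

[S1] S. Salamon, *Quaternionic Kähler manifolds*, Invent. Math. **67** (1982), 143–171.

[S2] S. Salamon, *Riemannian Geometry and Holonomy Groups*, Pitman Research Notes in Mathematics 201, Longman, 1989.

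[TV] F. Tricerri and L. Vanhecke, *Variétés riemanniennes dont le tenseur de courbure est celui d'un espace symétrique riemannien irréductible*, C. R. Acad. Sci. Paris Sér. I **302** (1986), 233–235.

[W] J. A. Wolf, *Complex homogeneous contact manifolds and quaternionic symmetric spaces*, J. Math. Mech. **14** (1965), 1033–1047.

[Y] Y.-G. Ye, *Legendrian varieties of codegree four, the curvature quartic and Freudenthal triple systems*, arXiv:2612.13558 (2026).
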